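\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\sv}{\mathfrak{s}}
\newcommand{\wxji}{\widetilde x_j^{\,i}}

\begin{document}

\title{A maximum principle proof of consensus in the Hegselmann-Krause model
with finite speed of information propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that Hegselmann-Krause agents who exchange information
at a finite speed $\cl$, and who move slower than $\cl$, always reach
asymptotic consensus. The proof is the same in every spatial dimension.
It rests on one maximum principle for the functions $|x_i(t)|^2+\delta t$:
negative $\delta$ confines the agents, and positive $\delta$ forces them together.
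The convergence is exponential whenever the influence function is positive
at the origin. We also include a short proof of global well posedness
for any number of agents.
\end{abstract}
\vspace{2mm}

\textbf{2010 MR Subject Classification}: 34K20, 34K60, 92D50.

\section{Introduction}\label{sec:intro}

A model of collective behavior prescribes how each individual responds to the
others, and one asks which patterns the whole group develops. In opinion dynamics
the basic pattern is consensus, and a standard test case is the model of
Hegselmann and Krause \cite{HK}; see \cite{MT} for a survey. In its
continuous-time form, each of $N\geq 2$ agents has a position
$x_i(t)\in\R^d$, $d\geq 1$, and is drawn towards every other agent at a rate
determined by their distance through an \emph{influence function}
$\psi:[0,\infty)\to[0,\infty)$.

Haskovec \cite{H} proposed a version in which signals travel at a finite speed
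$\cl>0$. The signal from agent $j$ that reaches agent $i$ at time $t$ has then been
under way for a time $\tau_{ij}=\tau_{ij}(t)\geq 0$ satisfying
\begin{equation}\label{eq:tau}
   \cl\,\tau_{ij} = |x_i(t)-x_j(t-\tau_{ij})|.
\end{equation}
We write the observed position and the observed distance as
\[
   \wxji := x_j(t-\tau_{ij}), \qquad r_{ij} := |\wxji-x_i| = \cl\,\tau_{ij},
\]
omitting the argument $t$ when it is clear. The agents move according to
\begin{equation}\label{eq:HK}
   \dot x_i = \frac{1}{N-1}\sum_{j\neq i}\psi(r_{ij})\,\bigl(\wxji-x_i\bigr)
   \qquad\mbox{for } t>0,\quad i=1,\dots,N,
\end{equation}
starting from prescribed histories
\begin{equation}\label{eq:IC}
   x_i(t)=x_i^0(t) \qquad\mbox{for } t\leq 0,\quad i=1,\dots,N.
\end{equation}
\emph{Asymptotic consensus} means that the diameter
$d_x(t):=\max_{i,j}|x_i(t)-x_j(t)|$ tends to zero as $t\to\infty$.

In \cite{H}, consensus was obtained for $d=1$ from the ordering of the agents,
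and for $d\geq2$ under a smallness condition on their speed. The conjecture made
there, that this condition is superfluous, was proved by Haskovec and Rodriguez
Cartabia \cite{HRC}, whose paper is the closest to ours. They bound the delays
uniformly by means of a radius estimate from \cite{H}, cut the time axis into
windows, and project the trajectories onto suitable directions. Four lemmas
adapting the method of \cite{RC}, with Gr\"onwall estimates and a case
distinction, then show that a diameter taken over whole windows contracts every
three windows. Related arguments for prescribed delays appear in
\cite{Hdirect,CP}. A recent variant for the Cucker-Smale model, based on convex
hulls and variation of constants, is given in \cite[Section 3]{HRC2}.

The contribution of this note is a simpler proof. We differentiate
$|x_i(t)|^2+\delta t$ once, at its maximum over all agents and all times in an
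interval. Depending on the sign of $\delta$, the resulting inequality shows either
that a small group stays small or that the group becomes small at some time.
Together these facts give consensus. We need no ordering, projections or
diameters over time windows, and no Gr\"onwall estimate. The delay enters the
differentiation only through the product $\psi(r_{ij})\tau_{ij}$, which is less
than one because the agents are slower than the signals.

The individual tools are classical. Differentiating at a maximum over the past is
Razumikhin's idea \cite[Chapter 5]{HVL}, and it is applied to $|x_i|^2$ in
\cite[Lemma 6]{H} to bound the solution. A perturbation linear in $t$ is the usual
device in the parabolic maximum principle \cite[Section 7.1]{Evans}. Strict convexity
of the squared norm is a familiar source of dissipation in averaging algorithms,
see, e.g., \cite{NL}. What we add is their combination in Lemma \ref{lem:max} and
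its use with both signs of $\delta$.

\section{Overview of main results}\label{sec:overview}

We work under the assumptions of \cite{H}. Fix $0<\sv<\cl$. The function $\psi$ is
Lipschitz continuous (on bounded intervals suffices) and satisfies
\begin{equation}\label{eq:psi}
   0<\psi(r)\,r\leq\sv \qquad\mbox{for all } r>0.
\end{equation}
It need not be monotone, and $\psi(0)=0$ is allowed. The histories
$x_i^0:(-\infty,0]\to\R^d$ are $\sv$-Lipschitz. By a solution we mean a family of
locally absolutely continuous paths satisfying \eqref{eq:IC} and, for almost all
$t>0$, \eqref{eq:tau}--\eqref{eq:HK}. By \eqref{eq:psi}, the paths of any solution
are $\sv$-Lipschitz.

\begin{theorem}\label{thm:WP}
The system \eqref{eq:tau}--\eqref{eq:IC} has exactly one global solution.
It is continuously differentiable on $[0,\infty)$.
\end{theorem}

This is \cite[Theorem 1]{H}, where the proof is written out for two symmetric
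agents on a line. (We follow the numbering of the arXiv version.) Section
\ref{sec:WP} treats the full system.

The main result is Theorem \ref{thm:cons} in Section \ref{sec:cons}: in every
dimension, every solution reaches asymptotic consensus, and it does so
exponentially fast if $\psi(0)>0$. This contains both consensus theorems of
\cite{H}. Theorem 2 there asserts consensus for $d=1$. Theorem 3 there asserts
exponential consensus under the condition
\begin{equation}\label{eq:small}
   \frac{2\sv}{\cl-\sv}<\frac{N}{N-1}\,\frac{\min_{I}\psi}{\max_{I}\psi},
\end{equation}
where $I$ is a compact interval with left endpoint $0$, and this condition forces
$\psi(0)>0$. Theorem \ref{thm:cons} also contains the result of \cite{HRC}, where
$\psi(0)>0$ is assumed. Apart from Banach's fixed point theorem, the proofs
below use no result from the literature.

\subsection{The delay equation and the relevant history}

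Throughout, we set
\[
   \kappa:=\frac{\cl}{\cl-\sv}>1 .
\]
The next lemma is the delay estimate of \cite[Lemma 1]{H}, extended from the moment
of reception to any moment at which the signal is under way.

\begin{lemma}\label{lem:tau}
Let $x_i$ and $x_j$ be $\sv$-Lipschitz on $(-\infty,t]$. Then \eqref{eq:tau} has a
unique solution $\tau_{ij}\geq0$. If $t_0\in[t-\tau_{ij},t]$ and
$\ell:=|x_i(t_0)-x_j(t_0)|$, then
\begin{equation}\label{eq:cone}
   \frac{\ell}{2}\leq r_{ij}(t)\leq\kappa\ell,
   \qquad
   |\wxji(t)-x_j(t_0)|\leq(\kappa-1)\,\ell .
\end{equation}
\end{lemma}

\begin{proof}
The map $\tau\mapsto|x_i(t)-x_j(t-\tau)|/\cl$ is a contraction of $[0,\infty)$,
which gives the first claim. Since $t_0$ lies between $t-\tau_{ij}$ and $t$,
\[
   |r_{ij}-\ell|\leq|x_i(t)-x_i(t_0)|+|x_j(t_0)-\wxji|
   \leq\sv\,\tau_{ij}=\frac{\sv}{\cl}\,r_{ij}.
\]
Hence $\ell/2\leq r_{ij}\leq\kappa\ell$, and then
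$|\wxji-x_j(t_0)|\leq(\sv/\cl)\kappa\ell=(\kappa-1)\ell$.
\end{proof}

With $t_0=0$ we see that a signal emitted before time $0$ and received at a time
$t\geq0$ has $\tau_{ij}\leq S^0:=d_x(0)/(\cl-\sv)$. Thus only the history on
$[-S^0,0]$ matters. Data given on this interval alone, as in \cite{H}, may be
extended by constants.

\section{Well posedness for $N$ agents}\label{sec:WP}

As in \cite{H}, we apply Picard iteration to $\sv$-Lipschitz paths. Bielecki's
weighted norm \cite{Bielecki} makes a continuation argument unnecessary.

\begin{proof}[Proof of Theorem \ref{thm:WP}]
Fix $T>0$. Let $\X$ be the set of $N$-tuples of $\sv$-Lipschitz paths on
$(-\infty,T]$ that satisfy \eqref{eq:IC}. For any $\beta>0$ it is a nonempty
complete metric space with the distance
\[
   \|x-y\|:=\max_i\max_{t\in[0,T]}e^{-\beta t}|x_i(t)-y_i(t)|.
\]
For $x\in\X$ let $\tau^x_{ij}(t)$ solve \eqref{eq:tau}, and put
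$v^x_{ij}(t):=x_j(t-\tau^x_{ij}(t))-x_i(t)$. For $x,y\in\X$ and $t,t'\in[0,T]$, the
Lipschitz property of $y$ gives
\[
   |v^x_{ij}(t)-v^y_{ij}(t')|
   \leq 2e^{\beta t}\|x-y\|+2\sv|t-t'|+\sv\,|\tau^x_{ij}(t)-\tau^y_{ij}(t')|.
\]
Since $\cl\,\tau_{ij}=|v_{ij}|$, the last term is at most $\sv/\cl$ times the
left-hand side. Therefore
\begin{equation}\label{eq:stab}
   |v^x_{ij}(t)-v^y_{ij}(t')|\leq 2\kappa\bigl(e^{\beta t}\|x-y\|+\sv|t-t'|\bigr).
\end{equation}
In particular $v^x_{ij}$ is continuous. By \eqref{eq:cone}, its values lie in the ball
$|v|\leq\kappa(d_x(0)+2\sv T)$, on which $F(v):=\psi(|v|)v$ has some Lipschitz
constant $L$. Define $\Gamma x$ by \eqref{eq:IC} for $t\leq0$ and by
\[
   (\Gamma x)_i(t):=x_i^0(0)+\frac1{N-1}\sum_{j\neq i}\int_0^t
   F\bigl(v^x_{ij}(\sigma)\bigr)\,\dd\sigma \qquad\mbox{for } t\in[0,T].
\]
As $|F|\leq\sv$, the operator $\Gamma$ maps $\X$ into $\X$. Integrating
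\eqref{eq:stab} with $t'=t$ yields
$\|\Gamma x-\Gamma y\|\leq(2\kappa L/\beta)\|x-y\|$. For $\beta>2\kappa L$ there is
thus a unique fixed point, and it is $C^1$ on $[0,T]$. Every solution on
$(-\infty,T]$ belongs to $\X$, so the solutions are exactly the fixed points. Since
$T$ is arbitrary, the theorem follows.
\end{proof}

\section{Consensus in arbitrary spatial dimension}\label{sec:cons}

Let $x$ be the solution of \eqref{eq:tau}--\eqref{eq:IC}, and write
$\delta^+:=\max\{\delta,0\}$. We begin with the maximum principle.

\begin{lemma}\label{lem:max}
Let $0\leq t_0<T$, $\delta\in\R$ and $R:=\kappa\,d_x(t_0)$. Suppose that
\begin{equation}\label{eq:hyp}
   |x_m(T)-x_k(t_0)|^2+\delta\,(T-t_0)>R^2
\end{equation}
for some agents $m,k$. Then there are an agent $i$ and a time $t\in(t_0,T]$ such that
\begin{equation}\label{eq:concl}
   \frac1{N-1}\sum_{j\neq i}\psi(r_{ij}(t))\,r_{ij}(t)^2\leq\delta+\delta^+ .
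\end{equation}
\end{lemma}

\begin{proof}
Translate time and space so that $t_0=0$ and $x_k(0)=0$. Choose $i$ and
$t\in[0,T]$ to maximize
\[
   y_i(t):=|x_i(t)|^2+\delta t .
\]
By \eqref{eq:hyp} we have $y_i(t)>R^2\geq y_i(0)$. Hence $t>0$ and
$\dot y_i(t)\geq0$. We claim that, at this time,
\begin{equation}\label{eq:past}
   |\wxji|^2-|x_i|^2\leq\delta^+\tau_{ij}\qquad\mbox{for all } j\neq i.
\end{equation}
If $\tau_{ij}\leq t$, this follows from $y_j(t-\tau_{ij})\leq y_i(t)$. If
$\tau_{ij}>t$, then \eqref{eq:cone} with $t_0=0$ gives
$|\wxji|\leq|x_j(0)|+(\kappa-1)d_x(0)\leq R$, so that
$|\wxji|^2<y_i(t)\leq|x_i|^2+\delta^+\tau_{ij}$. This proves the claim.

Now use \eqref{eq:HK}, the identity
$2x_i\cdot(\wxji-x_i)=|\wxji|^2-|x_i|^2-r_{ij}^2$, and \eqref{eq:past} to get
\[
   0\leq\dot y_i(t)\leq\delta+\frac1{N-1}\sum_{j\neq i}
   \psi(r_{ij})\bigl(\delta^+\tau_{ij}-r_{ij}^2\bigr).
\]
Since $\psi(r_{ij})\tau_{ij}=\psi(r_{ij})r_{ij}/\cl<1$ by \eqref{eq:psi}, we obtain
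\eqref{eq:concl}.
\end{proof}

\begin{theorem}\label{thm:cons}
For all $N\geq2$ and $d\geq1$, we have $d_x(t)\to0$ as $t\to\infty$, and the agents
converge to a common point. If $\psi(0)>0$, then
\[
   d_x(t)\leq4\kappa\,2^{-t/\Theta}\,d_x(0)\qquad\mbox{for all } t\geq0,
\]
where $\Theta:=2^{10}N\kappa^4/\underline\psi$ and $\underline\psi>0$ is the minimum of
$\psi$ on $[0,2\kappa^2d_x(0)]$.
\end{theorem}

\begin{proof}
\emph{Negative $\delta$.} For $\delta<0$ the conclusion \eqref{eq:concl} is
impossible, so \eqref{eq:hyp} never holds. Letting $\delta\uparrow0$, we find that for
all $m,k$ and all $T\geq t_0\geq0$,
\begin{equation}\label{eq:trap}
   |x_m(T)-x_k(t_0)|\leq\kappa\,d_x(t_0),
   \qquad\mbox{hence}\qquad d_x(T)\leq2\kappa\,d_x(t_0).
\end{equation}
By \eqref{eq:cone}, all observed distances are then at most
$\bar r:=2\kappa^2d_x(0)$.

\emph{Positive $\delta$.} We show that for any $T>t_0\geq0$ there is an
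$r\in[0,\bar r]$ with
\begin{equation}\label{eq:key}
   d_x(T)\leq8\kappa r
   \qquad\mbox{and}\qquad
   \psi(r)\,r^2\leq\frac{4N\kappa^2\,d_x(t_0)^2}{T-t_0}.
\end{equation}
If $d_x(t_0)=0$, then $r=0$ works by \eqref{eq:trap}. Otherwise \eqref{eq:hyp} holds
trivially for $\delta:=2R^2/(T-t_0)$, and Lemma \ref{lem:max} provides $i$ and $t$.
Let $j\neq i$ be an agent farthest from $i$ at time $t$, and put $r:=r_{ij}(t)$. Then
\eqref{eq:concl} gives $\psi(r)r^2\leq2N\delta$, while \eqref{eq:trap} and
\eqref{eq:cone} give
\[
   d_x(T)\leq2\kappa\,d_x(t)\leq4\kappa\,|x_i(t)-x_j(t)|\leq8\kappa r .
\]
This is \eqref{eq:key}.

\emph{Conclusion.} Take $t_0=0$ and let $T\to\infty$ in \eqref{eq:key}. On
$[0,\bar r]$ the continuous function $\psi(r)r^2$ vanishes only at $0$. Hence $r\to0$
and $d_x(T)\to0$. By \eqref{eq:trap} and Cauchy's criterion, the agents have a common
limit. If $\psi(0)>0$, then \eqref{eq:key} gives
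\[
   d_x(T)^2\leq64\kappa^2r^2\leq\frac{\Theta}{4(T-t_0)}\,d_x(t_0)^2 .
\]
Thus $d_x(t_0+\Theta)\leq d_x(t_0)/2$ for every $t_0\geq0$, and with \eqref{eq:trap}
we get $d_x(t)\leq2\kappa\,2^{-\lfloor t/\Theta\rfloor}d_x(0)$.
\end{proof}

We close with a comment on the rate, which is not needed for the theorem. The
time $\Theta$ is far from optimal. It grows with $N$, as does the corresponding
time in \cite{HRC}, whereas under \eqref{eq:small} the estimate of
\cite[Lemma 7]{H} is uniform in $N$. However, once consensus is known, the exact
asymptotic exponent can be read off from the equation: if $d_x(0)>0$, then
\begin{equation}\label{eq:rate}
   \lim_{t\to\infty}\frac{\log d_x(t)}{t}=-\lambda,
   \qquad \lambda:=\frac{N}{N-1}\,\psi(0).
\end{equation}
Indeed, \eqref{eq:cone} gives $|\dot x_i|+\tau_{ij}\leq C d_x$ for $t\geq0$ with some
constant $C$. So $d_x$ stays positive, and the speeds and delays tend to zero. It
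follows that $|\wxji-x_j|\leq\tau_{ij}\max_{[t-\tau_{ij},t]}|\dot x_j|=o(d_x)$ and
$\psi(r_{ij})\to\psi(0)$ as $t\to\infty$. Then \eqref{eq:HK} becomes
$\dot x_i-\dot x_k=-\lambda(x_i-x_k)+o(d_x)$. Choosing a pair that realizes the
diameter, we get $\dot d_x=(-\lambda+o(1))\,d_x$ wherever the Lipschitz function $d_x$
is differentiable, and \eqref{eq:rate} follows. The exponent $\lambda$ exceeds the one
in \cite[Lemma 7]{H}. Formula \eqref{eq:rate} also shows that $\psi(0)>0$ is necessary
for exponential convergence.

\end{document}
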